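\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[centering, totalwidth = 390pt, totalheight = 610pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Conditions}[Theorem]{Conditions}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bI}{\mathbb I}
\newcommand{\bJ}{\mathbb J}
\newcommand{\Arr}{\textnormal{Arr}}
\newcommand{\Set}{\textnormal{Set}}
\newcommand{\SSet}{\textnormal{SSet}}
\newcommand{\Eff}{\textnormal{Eff}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Sing}{Sing}
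\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\newcommand{\rlp}[1]{{#1}^\boxslash}
\newcommand{\llp}[1]{{}^\boxslash{#1}}
\newcommand{\fat}[1]{\lVert #1\rVert}

\title[Smith's and Dugger's theorems]{Smith's and Dugger's theorems for accessible model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a version of Smith's theorem for accessible model categories, answering a question of Riehl. It gives necessary and sufficient conditions for a small category of generating cofibrations and a class of weak equivalences to belong to an accessible model structure. Smith's original conditions do not suffice, even when the weak equivalences are the injectives with respect to a single square. We use the theorem to extend Dugger's presentation theorem: up to Quillen equivalence, the accessible model categories are exactly the localisations of effective model structures on simplicial presheaves at small categories of cofibrations. It follows that each is equivalent to a simplicial model category in which all objects are cofibrant, and to a model category in which all objects are fibrant.
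\end{abstract}

\maketitle

\section{Introduction}

The theory of combinatorial model categories rests on two theorems. The first is Smith's recognition theorem \cite{Beke}. Let $I$ be a set of morphisms in a locally presentable category, generating classes of cofibrations and trivial fibrations. Let $W$ be a further class of morphisms, and call a cofibration \emph{trivial} if it lies in $W$. Then $I$ and $W$ belong to a combinatorial model structure just when
\begin{enumerate}
\item[(S1)] $W$ is closed under retracts and satisfies two out of three;
\item[(S2)] each trivial fibration lies in $W$;
\item[(S3)] trivial cofibrations are closed under pushouts and transfinite composites;
\item[(S4)] there is a set $W_0\subseteq W$ such that each commutative square from a member of $I$ to a member of $W$ factors through a member of $W_0$.
\end{enumerate}
The second is Dugger's theorem \cite{Dugger} that each combinatorial model category has a presentation by generators and relations: it is Quillen equivalent to a left Bousfield localisation of a category of simplicial presheaves.

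Garner's small object argument \cite{Garner} allows the set $I$ to be replaced by a small \emph{category} of morphisms, against which liftings must be chosen naturally. The resulting model categories are the \emph{accessible} ones \cite{Rosicky,HKRS}. They include examples, such as the Hurewicz model structure on chain complexes, that are not generated by sets, and they are the setting for the transfer theorems of \cite{HKRS,GKR}.

Riehl asked for an analogue of Smith's theorem in this setting. The problem is discussed by Rosick\'y \cite{Rosicky}. It is also the motivation for Bourke's paper \cite{Bourke}, which describes weak equivalences by injectivity in the arrow category, so equipping them with algebraic structure, and leaves the recognition theorem to future work. Since then Henry \cite{Henry} has extended Cisinski--Olschok theory and Bousfield localisation to accessible weak and semi-model categories. Bourke and Henry \cite{BH} have shown that an accessible model category is equivalent to a \emph{semi}-model category with all objects fibrant, and to another with all objects cofibrant. As far as we know, neither Smith's theorem nor Dugger's has been extended. The goal of this paper is to extend both.

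Section~\ref{sec:smith} contains our first main result, Theorem~\ref{thm:smith}. Given a small category of generating cofibrations and a class $W$ satisfying (S1) and (S2), it asserts that each of the following is necessary and sufficient for an accessible model structure.
\begin{itemize}
\item Conditions (S3) and (S4) hold in algebraic form: transfinite composites are replaced by free algebras for pointed endofunctors, and the set $W_0$ by an accessible functor.
\item $W$ admits a \emph{test}. This is an accessible pointed endofunctor of the arrow category that detects weak equivalences in the way that the mapping path space does, by turning them into trivial fibrations.
\end{itemize}
The second criterion involves no closure under pushouts or transfinite composites at all. The fibrations are obtained from a terminal coalgebra rather than by attaching cells.

In Section~\ref{sec:solution} we ask how much of Smith's original formulation survives. Theorem~\ref{thm:solution} shows that (S1)--(S3) can be kept word for word, alongside a solution set condition in the style of Freyd, when $W$ is closed under filtered colimits or when one is localising an existing model structure. This does not even require local presentability. On the other hand, two examples show that neither algebraic condition in Theorem~\ref{thm:smith} can be replaced by its classical counterpart. In both, $W$ is the class of injectives with respect to a single square. So algebraicity of the weak equivalences in the sense of \cite{Bourke} is not by itself enough.

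Section~\ref{sec:localisation} applies the recognition theorem to Bousfield localisation. The accessible left Bousfield localisations of an accessible model category turn out to be exactly those determined by accessible homotopy idempotent functors, with no hypothesis of properness.

Finally, Section~\ref{sec:dugger} contains our second main result, Theorem~\ref{thm:dugger}.
\begin{itemize}
\item Each accessible model category is Quillen equivalent to a localisation $\Eff(\bA)/\bJ$, where $\Eff(\bA)$ is the effective model structure \cite{GHSS} on simplicial presheaves over a small category $\bA$, and $\bJ$ is a small category of cofibrations. Conversely, all such localisations exist and are accessible.
\end{itemize}
In particular each accessible model category is Quillen equivalent to a left proper simplicial one. This settles, in the accessible case, Hovey's question about simplicial replacement (see \cite{RSS}). We deduce that all objects can be made cofibrant, or all fibrant, while retaining a genuine Quillen model structure. For combinatorial model categories these facts are due to \cite{Dugger,CR} and \cite{Nikolaus,Bourke} respectively.

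\section{Testing weak equivalences in arrow categories and Smith's theorem}\label{sec:smith}

\subsection{Categories of generating cofibrations}\label{sec:generating}

Our model categories are locally small, complete and cocomplete. We refer to morphisms of the arrow category $\Arr(\K)$ as \emph{squares}, and write $\rlp{\mathcal G}$ and $\llp{\mathcal G}$ for the morphisms having the right and left lifting property with respect to a class $\mathcal G$. A functorial factorisation
\[
X\xrightarrow{\ \lambda f\ }Ef\xrightarrow{\ \rho f\ }Y
\]
of the morphisms $f:X\to Y$ of a locally presentable category is \emph{accessible} if $E$ preserves $\kappa$-filtered colimits for some $\kappa$. A weak factorisation system (wfs) is accessible if it admits such a factorisation. A model category is accessible if it is locally presentable and both of its wfs are accessible.

Let $\K$ be locally presentable and let $\bI$ be a small category equipped with a functor to $\Arr(\K)$. By an \emph{$\bI$-colimit} we mean the colimit in $\Arr(\K)$ of a small diagram factoring through $\bI$. For instance, the diagram of all squares $i\to f$ with $i\in\bI$ has a colimit $Df$, which comes with a square $Df\to f$. The following conditions on $f$ are then equivalent.
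\begin{itemize}
\item The squares $i\to f$ have diagonal fillers that can be chosen naturally in $i\in\bI$.
\item $f$ has the right lifting property with respect to all $\bI$-colimits.
\item The square $Df\to f$ has a diagonal filler.
\end{itemize}
By \cite{Garner} these morphisms form the right class of an accessible wfs, which underlies an algebraic wfs. We say that it is \emph{generated by $\bI$}. Each accessible wfs is generated by some small category \cite{Rosicky}.

When a wfs and a class $W$ are given, we call the two classes of the wfs \emph{cofibrations} and \emph{trivial fibrations}, and the cofibrations in $W$ \emph{trivial cofibrations}. We say that the data \emph{determine a model structure} if there is one with these cofibrations and with $W$ as its weak equivalences. The following is standard.

\begin{Lemma}\label{lem:basic}
Suppose that $W$ satisfies \textnormal{(S1)} and \textnormal{(S2)}.
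\begin{enumerate}
\item If $w\in W$ is factored as a cofibration $j$ followed by a trivial fibration $q$, then $j$ is trivial and each square from a cofibration to $w$ factors through $(1,q):j\to w$.
\item If each morphism factors as a trivial cofibration followed by a morphism with the right lifting property against all trivial cofibrations, then the data determine a model structure.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1) use two out of three, and lift against $q$. In (2) the retract argument provides the second wfs. A member $w=qj$ of $W$ in its right class lifts against $j$, and so is a retract of $q$. Hence the members of $W$ in the right class are exactly the trivial fibrations.
\end{proof}

\subsection{Structured morphisms}

Let $(\lambda,E,\rho)$ be a functorial factorisation. A \emph{$\lambda$-structure} on $j:A\to B$ is a morphism $s:B\to Ej$ with $s\circ j=\lambda j$ and $\rho j\circ s=1$. It exhibits $j$ as a retract of $\lambda j$. A square $(u,v):j\to j'$ \emph{preserves} given structures $s$ and $s'$ if $s'\circ v=E(u,v)\circ s$. If the factorisation belongs to a wfs, the morphisms admitting a $\lambda$-structure are those of the left class.

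\begin{Lemma}\label{lem:extend}
Let $(u,v)$ be a square from $j:A\to B$ to $j':A'\to B'$ whose corner map $A'+_AB\to B'$ has the left lifting property against $\rho j'$. Then for each $\lambda$-structure on $j$ there is one on $j'$ such that $(u,v)$ preserves structure. In particular, morphisms admitting a $\lambda$-structure are stable under pushout.
\end{Lemma}
\begin{proof}
The morphisms $\lambda j'$ and $E(u,v)\circ s$ agree on $A$, and so induce a morphism $A'+_AB\to Ej'$ over $B'$. Extend it along the corner map to a section of $\rho j'$.
\end{proof}

\begin{Lemma}\label{lem:cofree}
Let $H_t:\mathcal X\to\Arr(\K)$ be a small family of cocontinuous functors between locally presentable categories, and let $(\lambda_t,E_t,\rho_t)$ be accessible functorial factorisations on $\K$. Let $\mathcal B$ be the category of objects $A\in\mathcal X$ equipped with a $\lambda_t$-structure on each $H_tA$, and of morphisms preserving these structures. Then $\mathcal B$ is locally presentable, and the forgetful functor $\mathcal B\to\mathcal X$ has an accessible right adjoint.
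\end{Lemma}
\begin{proof}
The category $\mathcal B$ is built from accessible functors by products, inserters and equifiers, and so is accessible \cite[Theorem 5.1.6]{MP}. The structure consists of morphisms out of the values of cocontinuous functors, subject to equations between such morphisms, so the forgetful functor creates colimits. Thus $\mathcal B$ is locally presentable. A cocontinuous functor between locally presentable categories has a right adjoint, and the latter is accessible \cite{AR}.
\end{proof}

\subsection{Tests}

For the rest of this section $\K$ is locally presentable, the wfs is generated by a small category $\bI$, and $W$ satisfies (S1) and (S2).

Many of the injectivity conditions in \cite{Bourke} say that $f$ is a weak equivalence when lifting problems against $f$ can be solved up to homotopy. Equivalently, a second morphism built from $f$ is a trivial fibration. We abstract this as follows.

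\begin{Definition}
A \emph{test} for $W$ is an accessible functor $P:\Arr(\K)\to\Arr(\K)$ with a natural transformation $\theta:1\to P$ such that, for each cofibration $j$,
\begin{enumerate}
\item[(T1)] if $j\in W$ then $Pj$ is a trivial fibration;
\item[(T2)] if the square $\theta_j:j\to Pj$ has a diagonal filler then $j\in W$.
\end{enumerate}
\end{Definition}

\begin{Example}[Path objects]
For the Hurewicz cofibrations and the homotopy equivalences of chain complexes, let $Pf$ be the projection $X\times_YY^I\to Y$ from the mapping path space. A filler for $\theta_f$ makes $f$ a retract of the homotopy equivalence $X\to X\times_YY^I$. For the monomorphisms and weak homotopy equivalences of simplicial sets, apply the same construction to $Ex^\infty f$. Here (T2) follows from two out of six.
\end{Example}

\begin{Example}[Sets of generators]\label{ex:classical}
Let $\bI$ be a set and suppose that (S3) and (S4) hold. By Lemma~\ref{lem:basic} we may assume that $W_0$ consists of trivial cofibrations. Quillen's small object argument for $W_0$ gives an accessible factorisation, and each $\lambda f$ lies in $W$ by (S3). If $f\in W$ then $\rho f\in W\cap\rlp{W_0}$, so that $\rho f$ is a trivial fibration by (S4). Hence $P=\rho$, with $\theta_f=(\lambda f,1)$, is a test. Each trivial cofibration $j$ is a retract of $\lambda j$. Theorem~\ref{thm:smith} below therefore contains Smith's theorem, with $W_0$ as a set of generating trivial cofibrations.
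\end{Example}

\subsection{Smith's conditions algebraically}

An algebra for a pointed endofunctor $(R,\eta)$ is an object $X$ with a retraction of $\eta_X:X\to RX$. If $R$ is an accessible endofunctor of a locally presentable category, then the algebras form a locally presentable category, free algebras exist, and the induced monad is accessible. Free algebras are built by a transfinite sequence of applications of $R$ and connected colimits; see \cite{Kelly} or \cite[Appendix A]{Bourke}. Garner's small object argument uses this construction where Quillen's uses transfinite composition, and we modify Smith's conditions to match.

\begin{Conditions}\leavevmode
\begin{enumerate}
\item[(A3)] Trivial cofibrations are closed under pushouts. Moreover, if $(R,\eta)$ is an accessible pointed endofunctor of a slice $\K/Y$ and each $\eta_X$ is a trivial cofibration, then the unit $X\to FX$ of each free algebra lies in $W$.
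\item[(A4)] There is an accessible functor $S:\Arr(\K)\to\Arr(\K)$ with values in $W$, and a natural transformation $S\to1$, such that for each $w\in W$ the squares $i\to w$ can be factored through $Sw\to w$ naturally in $i\in\bI$.
\end{enumerate}
\end{Conditions}

The last clause says that $Dw\to w$ factors through $Sw\to w$. No naturality in $w$ is required of this factorisation.

When $\bI$ is a set and (S3) holds, (A4) is equivalent to (S4). Indeed, given a set $W_0$ of trivial cofibrations as in (S4), let $Sf$ be the coproduct of the domains of all squares $j\to f$ with $j\in W_0$. Conversely, given $S$, take for $W_0$ its values on the $\kappa$-presentable arrows, for $\kappa$ sufficiently large.

Condition (A3) is automatic when the trivial cofibrations are defined by a lifting property. The argument is the one used for algebraically fibrant objects in \cite[Section 4]{Bourke}.

\begin{Lemma}\label{lem:A3}
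If the class of trivial cofibrations is of the form $\llp{\mathcal G}$ then \textnormal{(A3)} holds.
\end{Lemma}
\begin{proof}
Closure under pushouts is clear. Given a square from $X\to FX$ to $g\in\mathcal G$, pull $g$ back to a morphism $q:Z\to FX$ under $X$, and regard $Z$ as an object over $Y$. The square from $\eta_Z$ to $q$ with components $1_Z$ and $RZ\to RFX\to FX$ has a filler. This makes $Z$ an algebra and $q$ an algebra morphism. By freeness $X\to Z$ extends to an algebra morphism $FX\to Z$, which is a section of $q$ and so solves the lifting problem.
\end{proof}

\subsection{The recognition theorem}

The use of a right adjoint to construct a factorisation, in the last part of the proof below, goes back to the treatment of accessible algebraic wfs in \cite{BG}. There the structured morphisms come with a functorial composition law. Here none is available, and Lemma~\ref{lem:extend} takes its place.

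\begin{Theorem}\label{thm:smith}
Let $\K$ be locally presentable, $\bI$ a small category over $\Arr(\K)$, and $W$ a class of morphisms. The following are equivalent.
\begin{enumerate}
\item There is an accessible model structure on $\K$ whose cofibrations are generated by $\bI$ and whose class of weak equivalences is $W$.
\item $W$ satisfies \textnormal{(S1)}, \textnormal{(S2)}, \textnormal{(A3)} and \textnormal{(A4)}.
\item $W$ satisfies \textnormal{(S1)} and \textnormal{(S2)} and admits a test.
\end{enumerate}
\end{Theorem}

\begin{proof}
$(1\implies2)$. Conditions (S1) and (S2) are clear, and (A3) holds by Lemma~\ref{lem:A3}. Let $Sf$ be the left part of an accessible (trivial cofibration/fibration) factorisation of $f$. If $w\in W$ then the right part is a trivial fibration. Since $Dw$ is a cofibration, (A4) follows from Lemma~\ref{lem:basic}.

$(2\implies3)$. Replace $Sf$ by the left part of its accessible (cofibration/trivial fibration) factorisation. By Lemma~\ref{lem:basic} we still have (A4), and each $Sf$ is now a trivial cofibration. For $f:X\to Y$, push $Sf$ out along $\dom Sf\to X$. This yields an accessible functorial factorisation $f=\rho f\circ\lambda f$ in which each $\lambda f$ is a trivial cofibration. The composite square $Sf\to f\to\rho f$ has a filler by construction, and hence so does $Dw\to w\to\rho w$ for each $w\in W$.

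Regard $\rho$ as an endofunctor of $\Arr(\K)$, pointed by the squares $(\lambda f,1)$. If $w\in W$ is an algebra then $w\to\rho w$ has a retraction, so $Dw\to w$ has a filler. Thus \emph{each algebra lying in $W$ is a trivial fibration}.

Let $\theta_f:f\to Pf$ be the free algebra on $f$, so that $P$ is accessible. Both $\rho$ and connected colimits preserve the subcategory $\K/Y\subseteq\Arr(\K)$. Therefore $Pf$ is the free algebra for the restriction of $\rho$ to $\K/Y$, and $\theta_f=(u_f,1_Y)$ with $u_f\in W$ by (A3). If $f\in W$ then $Pf\in W$ by two out of three, and so $Pf$ is a trivial fibration. If $\theta_f$ has a filler then $f$ is a retract of $u_f$, and so lies in $W$. Hence $(P,\theta)$ is a test.

$(3\implies1)$. Let $(P,\theta)$ be a test. For $f:X\to Y$, pull $Pf$ back along the codomain component of $\theta_f$ to obtain a factorisation $X\to E'f\to Y$ of $f$. Then factor $X\to E'f$ accessibly as a cofibration $\lambda f:X\to Ef$ followed by a trivial fibration. The resulting accessible factorisation $(\lambda,E,\rho)$ has two properties.
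\begin{enumerate}
\item[(a)] If $j$ is a trivial cofibration then $\rho j$ is a trivial fibration.
\item[(b)] A morphism admits a $\lambda$-structure just when it is a trivial cofibration.
\end{enumerate}
Property (a) follows from (T1), and gives one half of (b). For the other half, a morphism $j$ with a $\lambda$-structure $s$ is a retract of $\lambda j$, and so a cofibration. Composing $s$ with $Ej\to\dom Pj$ gives a filler for $\theta_j$, so $j\in W$ by (T2). By (b) and Lemma~\ref{lem:extend}, trivial cofibrations are stable under pushout.

Let $\mathcal B$ be the category of $\lambda$-structured morphisms. By Lemma~\ref{lem:cofree} the forgetful functor to $\Arr(\K)$ has an accessible right adjoint $G$. Each identity $1_A$ has the unique structure $\lambda(1_A)$, and each square from $1_A$ to a structured morphism preserves structure. For $f:X\to Y$ we therefore have bijections
\[
\K(A,\dom Gf)\cong\mathcal B(1_A,Gf)\cong\Arr(\K)(1_A,f)\cong\K(A,X),
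\]
which show that the domain component of the counit is invertible. Taking it to be the identity, we obtain an accessible functorial factorisation
\[
X\xrightarrow{\ j\ }Z\xrightarrow{\ p\ }Y
\]
of $f$, where $Gf=(j,s)$. It is terminal amongst the factorisations of $f$ whose first part is equipped with a $\lambda$-structure. By (b), $j$ is a trivial cofibration.

It remains to show that $p$ has the right lifting property against trivial cofibrations. Since these are stable under pushout, it suffices to show that each trivial cofibration $k:Z\to Z'$ over $Y$ has a retraction over $Y$. Now $kj$ is a trivial cofibration, so $\rho(kj)$ is a trivial fibration by (a), and there is a filler
\[
\xymatrix@C=3.5em{
Z\ar[d]_k\ar[r]^-{s}&Ej\ar[r]^-{E(1,k)}&E(kj)\ar[d]^{\rho(kj)}\\
Z'\ar[rr]_1\ar@{.>}[urr]_{s'}&&Z'.}
\]
As in Lemma~\ref{lem:extend}, $s'$ is a $\lambda$-structure on $kj$ for which $(1,k):j\to kj$ preserves structure. Terminality provides a morphism $r:Z'\to Z$ over $Y$ such that $(1,r):kj\to j$ preserves structure, and it also forces $rk=1$. By Lemma~\ref{lem:basic} we have a model structure, and both of its wfs are accessible.
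\end{proof}

\section{Solution sets and the classical conditions}\label{sec:solution}

\subsection{When transfinite composites suffice}

In this subsection $\K$ is any locally small, complete and cocomplete category, with a wfs and a class $W$. For $f:X\to Y$ write $\K_f$ for the category of factorisations $X\to Z\to Y$ of $f$. Call $Z\in\K_f$ \emph{acyclic} if $X\to Z$ is a trivial cofibration. We say that $f$ \emph{has a solution set} if there is a set of acyclic objects of $\K_f$ such that each acyclic object admits a morphism to one of them.

The first case of the following theorem is inspired by Enochs' construction of covers \cite{Enochs}. The second is a relative of the adjoint functor theorems of \cite{Neeman,NRS}.

\begin{Theorem}\label{thm:solution}
Suppose that $W$ satisfies \textnormal{(S1)}, \textnormal{(S2)} and \textnormal{(S3)}, and that either
\begin{enumerate}
\item the wfs underlies an algebraic wfs and $W$ is closed under filtered colimits in $\Arr(\K)$, or
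\item $W$ contains the weak equivalences of some model structure having the given cofibrations.
\end{enumerate}
Then the data determine a model structure if and only if each morphism has a solution set.
\end{Theorem}

\begin{proof}
In a model category a (trivial cofibration/fibration) factorisation is a solution set with one element. For the converse fix $f:X\to Y$.

Call a morphism $u:A\to B$ of $\K/Y$ \emph{absorbing} if, for each trivial cofibration $k:C\to C'$ in $\K/Y$ and each $a:C\to A$, the composite $ua$ extends along $k$ in $\K/Y$. Any composite with an absorbing factor is absorbing. By Lemma~\ref{lem:basic} it suffices to find an acyclic object of $\K_f$ whose identity is absorbing.

By (S3) the coproduct in $\K_f$ of a solution set is acyclic. It is therefore a weakly terminal acyclic object $Z_0$. Applying the same observation to $Z_0\to Y$, and iterating, we obtain trivial cofibrations
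\[
X\to Z_0\to Z_1\to Z_2\to\cdots
\]
over $Y$. Each $Z_n\to Z_{n+1}$ is absorbing: push $k$ out along $a$ and use the weak terminality of $Z_{n+1}$.

\emph{Case} (1). The algebraic wfs induces a comonad $Q$ on $\K_f$ whose counit components are trivial fibrations and whose coalgebras are cofibrations out of $X$. Let $\mathcal D$ be the category of acyclic $Q$-coalgebras. It has colimits of non-empty chains, by our assumption on $W$, and the cofree coalgebra $Z=QZ_0$ is weakly terminal in it. The composite $Z\to Z_0\to Z_1$ is absorbing. So is the corresponding coalgebra morphism $Z\to QZ_1$, since extensions can be lifted through the trivial fibration $QZ_1\to Z_1$. Following it by any morphism $QZ_1\to Z$ of $\mathcal D$ gives an absorbing endomorphism $e$ of $Z$ in $\mathcal D$.

Let $\kappa$ be an infinite cardinal at least as large as $\mathcal D(Z,Z)$. We construct a chain in $\mathcal D$ of length $(2^\kappa)^+$ all of whose objects are $Z$. At each stage $\beta>0$, take the colimit of the chain so far, map it to $Z$, and follow by $e$. The transition morphisms $e_{\alpha\beta}$, for $\alpha<\beta$, are then all absorbing. The Erd\H{o}s--Rado theorem \cite{ER} implies that each colouring of the pairs from $(2^\kappa)^+$ by $\kappa$ colours has a monochromatic triangle. So there are $\alpha<\beta<\gamma$ with $e_{\alpha\beta}=e_{\beta\gamma}=e_{\alpha\gamma}$. This common value is an absorbing \emph{idempotent}. Splitting it in $\K_f$ gives an acyclic object whose identity is absorbing.

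\emph{Case} (2). The given model structure induces one on $\K_f$, to which the words fibrant, cylinder and homotopy will refer. Let $Z_\omega$ be the colimit of the $Z_n$ and let $Z_\omega\to Z$ be a fibrant replacement that is a cofibration. Then $Z$ is acyclic, so there is a morphism $r:Z\to Z_0$. The composite $e:Z\to Z_0\to Z$ is absorbing, since it factors through $Z_0\to Z_1$. We claim that it is homotopic to the identity.

Put $Z_{-1}=C_{-1}=X$. Given a cylinder $C_n$ for $Z_n$, form the pushout in $\K_f$
\[
D_n=C_n+_{(Z_n+Z_n)}(Z_{n+1}+Z_{n+1}),
\]
and factor its projection to $Z_{n+1}$ as a cofibration $D_n\to C_{n+1}$ followed by a trivial fibration. Then $C_{n+1}$ is a cylinder for $Z_{n+1}$. By (S3) the morphism $C_n\to D_n$ is a trivial cofibration. Hence all of these objects are acyclic, and $D_n\to C_{n+1}$ is a trivial cofibration too.

We define compatible homotopies $h_n:C_n\to Z_{n+1}$ from the transition morphism to the composite $Z_n\to Z\to Z_0\to Z_{n+1}$. There is a unique choice for $h_{-1}$. Given $h_n$, combine it with the identity of $Z_{n+1}$ and with $Z_{n+1}\to Z\to Z_0\to Z_{n+1}$ to obtain a morphism $D_n\to Z_{n+1}$. Since $Z_{n+1}\to Z_{n+2}$ is absorbing, this extends to $h_{n+1}$. The colimit of the $C_n$ is a cylinder for $Z_\omega$, because colimits of sequences of cofibrations between cofibrant objects preserve weak equivalences. Thus $1$ and $e$ are homotopic on $Z_\omega$, and hence on the cofibrant and fibrant object $Z$.

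Now let $k:Z\to Z'$ be a trivial cofibration over $Y$. Then $e$ extends along $k$, and so by the homotopy extension property $1_Z$ does too. As trivial cofibrations are stable under pushout, $1_Z$ is absorbing.
\end{proof}

To obtain accessible model structures we use a strengthening of (A4).
\begin{enumerate}
\item[(A4$^+$)] There is an accessible functor $S:\Arr(\K)\to\Arr(\K)$ with values in $W$, and a natural transformation $S\to1$, such that each square from a trivial cofibration to a morphism $f$ factors through $Sf\to f$.
\end{enumerate}
By Lemma~\ref{lem:basic} this implies (A4).

\begin{Corollary}
Suppose in Theorem~\ref{thm:solution} that $\K$ is locally presentable and the wfs accessible. Then the data determine an accessible model structure if and only if \textnormal{(A4$^+$)} holds.
\end{Corollary}
\begin{proof}
For necessity, let $Sf$ be the left part of an accessible (trivial cofibration/fibration) factorisation. Conversely, by Lemma~\ref{lem:basic} we may assume that each $Sf$ is a trivial cofibration. Its pushout along $\dom Sf\to\dom f$ is a solution set for $f$, so we have a model structure. Then (A3) holds by Lemma~\ref{lem:A3}, and the model structure is accessible by Theorem~\ref{thm:smith}.
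\end{proof}

\subsection{Two counterexamples}

Call a morphism $1\to X$ a \emph{point} of $X$. In both examples
\[
W=\{f:X\to Y\mid\text{if $Y$ has a point then so does $X$}\}.
\]
This is the class of morphisms inverted by a functor to the poset $\{0<1\}$, so it satisfies (S1). It is also the class of objects of $\Arr(\K)$ that are injective with respect to the single square
\[
\xymatrix{\varnothing\ar[r]\ar[d]&1\ar[d]^{\iota_1}\\1\ar[r]_-{\iota_2}&1+1.}
\]
Therefore $W$ is accessible and accessibly embedded \cite[Theorem 4.8]{AR}, and so satisfies (S4) with respect to any set of morphisms. By \cite[Section 2]{Bourke} it consists of the morphisms admitting algebra structure for an accessible monad.

\begin{Example}[(A4) cannot be replaced by (S4)]
Let $\K$ be the presheaf category of directed graphs, in which a point is a loop. Let $\bI$ be the full subcategory of $\Arr(\K)$ on the morphisms from $\varnothing$ to the two representables. The trivial fibrations are the split epimorphisms, so that (S2) holds, and the cofibrations are the coproduct inclusions $X\to X+A$. Such an inclusion is trivial just when $X$ has a loop or $A$ has none, from which (S3) follows.

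Condition (A3) holds too. Write $K_\mu$ for the graph with $\mu$ vertices and one edge $v\to w$ whenever $v\neq w$. Each loopless graph with at most $\mu$ vertices maps to it. Let $(R,\eta)$ be as in (A3) and let $X\in\K/Y$ be loopless; if $X$ has a loop there is nothing to prove. Since $R$ is accessible there is an infinite $\mu\geq|X|,|Y|$ such that $R$ preserves graphs of cardinality at most $\mu$. Put $Z=K_\mu\times Y$. Then $RZ=Z+A$ with $A$ loopless of cardinality at most $\mu$, so $A$ maps to $Z$ over $Y$, and $Z$ admits an algebra structure. As $X$ maps to $Z$ over $Y$ so does $FX$, which is therefore loopless.

Nonetheless there is no model structure. A fibrant replacement of $\varnothing$ would be a loopless graph receiving a morphism from every $K_\mu$, and each such morphism is injective on vertices.
\end{Example}

\begin{Example}[(A3) cannot be replaced by (S3)]
Let $\K$ be the category of sets equipped with binary relations $R_0,R_1,\dots$ and of functions preserving them. A point is an element $v$ with $R_n(v,v)$ for all $n$. Call a morphism a cofibration if it is, up to isomorphism, the inclusion $X\subseteq B$ of a subset with the induced relations, and
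\[
R_{n+1}(v,w)\implies R_n(v,v)\qquad\text{whenever $v,w\in B$ are not both in $X$.}
\]
The pushout along $X\to X'$ is the set $X'+(B\setminus X)$ with the image relations. It is again a cofibration, and the relations $R_n(w,w)$ for $w\in B\setminus X$ are unchanged. Cofibrations are also closed under retracts and transfinite composites, the latter being unions. A cofibration is trivial just when $X$ has a point or no element of $B\setminus X$ is one, and so (S3) holds.

For $f:X\to Y$ and $T\subseteq\mathbb N\cup\{\infty\}$ let $E_Tf$ be the set $X+(Y\times T)$, with its evident function $p$ to $Y$. The relations on $X$ are the given ones. For $v,w$ not both in $X$ we declare, by recursion on $n$, that $R_n(v,w)$ holds when
\begin{itemize}
\item $R_n(pv,pw)$ holds in $Y$;
\item $n=0$ or $R_{n-1}(v,v)$ holds; and
\item if $v$ and $w$ both lie in $Y\times\{t\}$ then $n<t$.
\end{itemize}
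Then $X\to E_Tf\to Y$ is a functorial factorisation that preserves filtered colimits, and its first part is a cofibration.

If $X\subseteq B$ is a cofibration and $g:B\to Y$ extends $f$, then sending $w\in B\setminus X$ to $(gw,\infty)$ defines a morphism $B\to E_{\{\infty\}}f$ under $X$, by induction on $n$. In particular each cofibration out of $E_{\{\infty\}}f$ over $Y$ has a retraction over $Y$. Hence the cofibrations form the left class of an accessible wfs. Since $\varnothing\to1$ is a cofibration, (S2) holds.

Suppose moreover that $B$ has no point. For each $w\in B\setminus X$ there is then an $m(w)\in\mathbb N$ such that $R_n(w,w)$ holds just when $n<m(w)$. Sending $w$ to $(gw,m(w)+1)$ defines a morphism $B\to E_{\mathbb N}f$. Here the third clause is satisfied because $R_n(v,w)$ implies $n\leq m(v)$ for $v\notin X$.

Now let $Sf$ be the inclusion of $X$ into the coproduct, under $X$, of $E_{\mathbb N}f$ and one copy of $E_{\{\infty\}}f$ for each point of $X$. This is accessible in $f$. It lies in $W$, as no element of $Y\times\mathbb N$ is a point. Given a square from a trivial cofibration to $f$, push out to obtain a trivial cofibration $X\subseteq B$ over $Y$. Either $X$ has a point or $B$ has none, and in both cases the square factors through $Sf$. So even (A4$^+$) holds.

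Again there is no model structure. A fibrant replacement $Z$ of $\varnothing$ would have no point. Adjoin an element $c$, with $R_0(v,c)$ for all $v\in Z$ and $R_{n+1}(v,c)$ whenever $v\in Z$ and $R_n(v,v)$. This is a trivial cofibration, so it has a retraction, sending $c$ to some $z\in Z$. But then $R_n(z,z)$ holds for all $n$, by induction, and $z$ is a point.
\end{Example}

The first example also shows that solution sets need not exist in Theorem~\ref{thm:solution}(1). The second shows that hypotheses (1) and (2) of that theorem cannot both be dropped.

\section{Homotopy idempotent functors and Bousfield localisation}\label{sec:localisation}

A \emph{left Bousfield localisation} of a model category is a model structure with the same cofibrations and at least as many weak equivalences. Call a pointed endofunctor $(L,\eta)$ \emph{homotopy idempotent} if $L$ preserves weak equivalences and each $L\eta_X$ is a weak equivalence. Call $f$ an \emph{$L$-equivalence} if $Lf$ is a weak equivalence.

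Bousfield and Friedlander \cite{BF} construct localisations from functors of this kind, assuming properness and a compatibility of $L$ with pullbacks. For accessible $L$ neither assumption is needed.

\begin{Theorem}\label{thm:idempotent}
Let $\M$ be an accessible model category. A class $W$ is the class of weak equivalences of an accessible left Bousfield localisation of $\M$ if and only if it is the class of $L$-equivalences for an accessible homotopy idempotent $(L,\eta)$.
\end{Theorem}
\begin{proof}
Given the localisation, let $L$ be an accessible fibrant replacement functor for it. By Ken Brown's lemma a member of $W$ between fibrant objects of the localisation is a weak equivalence of $\M$. So $L$ is homotopy idempotent and $W$ is the class of $L$-equivalences.

Conversely, the $L$-equivalences are closed under retracts and satisfy two out of six. They include the weak equivalences of $\M$ and the morphisms $\eta_X$. For $f:X\to Y$, factor $Lf$ accessibly in $\M$ as a trivial cofibration $t$ followed by a fibration $Pf$, and put $\theta_f=(t\circ\eta_X,\eta_Y)$. If $f\in W$ then $Pf$ is a trivial fibration. If $d$ is a filler for $\theta_f$ then $d\circ f=t\circ\eta_X$ and $Pf\circ d=\eta_Y$ lie in $W$, so $f\in W$ by two out of six. Thus $(P,\theta)$ is a test and Theorem~\ref{thm:smith} applies.
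\end{proof}

We can now describe the relations that will occur in presentations. By a \emph{small category of cofibrations} in $\M$ we mean a small category $\bJ$ over $\Arr(\M)$ such that each $\bJ$-colimit is a cofibration between cofibrant objects. Suppose that $\M$ is simplicial. A fibrant object $Z$ is \emph{local} if $\Hom(s,Z)$ is a trivial Kan fibration for each $\bJ$-colimit $s$. A morphism is a \emph{local equivalence} if it induces equivalences on derived mapping spaces into all local objects. We write $\M/\bJ$ for the left Bousfield localisation with these weak equivalences. For a set $\bJ$ this is the usual notion, treated in the accessible setting in \cite{Henry}.

\begin{Proposition}\label{prop:relations}
Let $\M$ be an accessible, left proper, simplicial model category. Then $\M/\bJ$ exists and is accessible for each small category of cofibrations $\bJ$. Each accessible left Bousfield localisation of $\M$ is of this form.
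\end{Proposition}
\begin{proof}
Write $\square$ for the pushout product. Form the disjoint union of a category generating the trivial cofibrations of $\M$ with the categories $\bJ\mathbin\square(\partial\Delta^n\to\Delta^n)$ for $n\geq0$, and consider the accessible wfs that it generates. Pushout product with a fixed morphism preserves colimits. So, by Section~\ref{sec:generating}, the right class consists of the fibrations that lift against $s\mathbin\square(\partial\Delta^n\to\Delta^n)$ for all $n$ and all $\bJ$-colimits $s$. It contains the trivial fibrations, and it contains $Z\to1$ just when $Z$ is local. It also contains $Z^{\Delta^m}\to Z^{\partial\Delta^m}$ for $Z$ local.

Factoring $X\to1$ therefore gives an accessible functor $L$ with local values and a natural cofibration $\eta_X:X\to LX$ such that $\Hom(\eta_X,Z)$ is a trivial Kan fibration for all local $Z$. In a left proper simplicial model category a cofibration with this property is a local equivalence \cite[Lemma A.3.7.1]{HTT}. Local equivalences between local objects are weak equivalences. Hence $L$ is homotopy idempotent, the $L$-equivalences are the local equivalences, and Theorem~\ref{thm:idempotent} applies.

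Now let $\M'$ be an accessible localisation. Consider the category of morphisms $j:A\to B$ equipped with a structure on $j$ for the (trivial cofibration/fibration) factorisation of $\M'$, and with a structure on $\varnothing\to A$ for the (cofibration/trivial fibration) factorisation. It is locally presentable by Lemma~\ref{lem:cofree}, so it has a small dense subcategory $\bJ$. The $\bJ$-colimits are exactly the trivial cofibrations of $\M'$ between cofibrant objects. Each weak equivalence of $\M'$ is weakly equivalent in $\M$ to one of these, and so is a local equivalence. The converse holds because the fibrant objects of $\M'$ are local. Thus $\M'=\M/\bJ$.
\end{proof}

\section{From accessible model categories to simplicial presheaves}\label{sec:dugger}

\subsection{The effective model structure}

Let $\bA$ be a small category. We regard presheaves of sets on $\bA$ as discrete simplicial presheaves, and a simplicial presheaf $Y$ as a simplicial object with terms $Y_n\in[\bA^{op},\Set]$. For a presheaf $P$ let $Y(P)$ be the simplicial set $\Hom(P,Y_\bullet)$. Call a morphism of simplicial presheaves \emph{complemented} if in each simplicial degree it is a coproduct inclusion of presheaves. The \emph{fat realisation} $\fat Y$ is the coend of $Y_n\times\Delta^n$ over the injective morphisms of $\Delta$.

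Where the projective model structure evaluates at representables, the one that we need evaluates at all connected presheaves. It is a case of the effective model structure of Gambino, Henry, Sattler and Szumi{\l}o \cite{GHSS}, and is related to Dror Farjoun's homotopy theory of diagrams \cite{Farjoun}. Appendix~\ref{app} gives a direct proof of the facts that we use.

\begin{Proposition}\label{prop:effective}
There is a proper, simplicial, accessible model structure $\Eff(\bA)$ on $[\bA^{op},\SSet]$ in which $f$ is a weak equivalence or fibration just when $f(P)$ is one for each connected presheaf $P$. Moreover:
\begin{enumerate}
\item the fibrations (trivial fibrations) are the morphisms that lift against $P\times k$ for all presheaves $P$ and all horn (boundary) inclusions $k$;
\item each cofibration is complemented, and $\fat-$ sends complemented morphisms to cofibrations;
\item the canonical morphism $\fat Y\to Y$ is a weak equivalence.
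\end{enumerate}
\end{Proposition}

\subsection{Structured resolutions}

Let $\M$ be an accessible model category. A \emph{resolution} is a Reedy cofibrant object $A\in\M^\Delta$ all of whose structure morphisms are weak equivalences. Write $A\otimes-:\SSet\to\M$ for the cocontinuous extension of $A$. We recall the following from \cite[Section 5.4]{Hovey}.
\begin{itemize}
\item $A$ is a resolution just when $A\otimes-$ is left Quillen.
\item If $A\to B$ is a Reedy cofibration between resolutions and $k$ is a monomorphism, then the corner map of the square $A\otimes k\to B\otimes k$ is a cofibration. It is trivial if $k$ is.
\item Each $-\otimes K$ sends levelwise weak equivalences between resolutions to weak equivalences.
\end{itemize}

Call a morphism of $\M^\Delta$ a \emph{cover} if it has the right lifting property against all Reedy cofibrations between resolutions. Let $c_n:\M\to\M^\Delta$ be the right adjoint to evaluation at $[n]$, so that $c_0X$ is constant at $X$.

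\begin{Lemma}\label{lem:covers}\leavevmode
\begin{enumerate}
\item If $A$ is a resolution then each cover $A\to c_0X$ is a levelwise weak equivalence.
\item If $X$ is fibrant then the morphism $c_nX\to c_0X$ induced by a vertex of $\Delta^n$ is a cover.
\item There is a small category $\bA$ and an adjunction $\Gamma\dashv G$, with $\Gamma:[\bA^{op},\Set]\to\M^\Delta$, such that each $\Gamma P$ is a resolution and each counit $\Gamma GC\to C$ is a cover.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), factor the cover as a Reedy cofibration $A\to B$ followed by a Reedy trivial fibration. Then $B$ is a resolution, so the cover is a retract of $B\to c_0X$. In (2), a lifting problem against $A\to B$ transposes to the problem of extending a morphism into $X$ along the trivial cofibration $A^n+_{A^0}B^0\to B^n$.

For (3), fix accessible factorisations for the two wfs of $\M$. Let $\mathcal B$ be the category of cosimplicial objects $A$ equipped with a structure on $A\otimes k$ for each boundary inclusion and each horn inclusion $k$. We use the (cofibration/trivial fibration) factorisation for boundaries and the (trivial cofibration/fibration) factorisation for horns. By Lemma~\ref{lem:cofree}, $\mathcal B$ is locally presentable and the forgetful functor $U:\mathcal B\to\M^\Delta$ has a right adjoint $G'$. The values of $U$ are resolutions.

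We claim that each counit $UG'C\to C$ is a cover. By the gluing lemma, a pushout of resolutions along a Reedy cofibration is a resolution. So it suffices to find a retraction over $C$ for each Reedy cofibration $UG'C\to B$ over $C$ with $B$ a resolution. By Lemma~\ref{lem:extend} and the second fact recalled above, $B$ can be given structure making this a morphism of $\mathcal B$. The universal property of $G'C$ then provides the retraction.

Finally let $\bA$ be a small dense full subcategory of $\mathcal B$, so that $\mathcal B$ is a full reflective subcategory of $[\bA^{op},\Set]$. Let $\Gamma$ be the reflector followed by $U$. The composite adjunction has the same counit as $U\dashv G'$, up to isomorphism.
\end{proof}

\subsection{Presentations}

As in \cite{Dugger}, we first construct a Quillen adjunction whose derived counit is invertible, and then localise. The argument given there uses the fact that sufficiently filtered colimits are homotopy colimits, which is not available in an accessible model category. We use Lemma~\ref{lem:covers} instead.

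\begin{Theorem}\label{thm:dugger}
Let $\M$ be an accessible model category. There exist a small category $\bA$, a small category of cofibrations $\bJ$ in $\Eff(\bA)$, and a Quillen equivalence
\[
\Real:\Eff(\bA)/\bJ\rightleftarrows\M:\Sing .
\]
The model category $\Eff(\bA)/\bJ$ is accessible, left proper and simplicial.
\end{Theorem}

\begin{proof}
Take $\bA$ and $\Gamma\dashv G$ as in Lemma~\ref{lem:covers}, and put
\[
\Real Y=\int^{[n]\in\Delta}\Gamma(Y_n)^n,\qquad(\Sing X)_n=Gc_nX.
\]
These functors are adjoint, and $\Real(P\times K)\cong\Gamma P\otimes K$. Since each $\Gamma P$ is a resolution, Proposition~\ref{prop:effective}(1) shows that they form a Quillen adjunction between $\Eff(\bA)$ and $\M$.

\emph{The derived counit.} Let $X$ be fibrant and $Y=\Sing X$. A vertex of $\Delta^n$ induces a commutative square
\[
\xymatrix{\Gamma Y_n\ar[r]\ar[d]&c_nX\ar[d]\\ \Gamma Y_0\ar[r]&c_0X}
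\]
in which the horizontal morphisms and the right vertical one are covers. By Lemma~\ref{lem:covers}(1) the bottom morphism and the diagonal are levelwise weak equivalences. So too is the left vertical, and hence also its section $\Gamma Y_0\to\Gamma Y_n$ induced by the degeneracy.

Consider the inclusion $Y_0\to Y$ of the discrete object. The object $\Real\fat Y$ is built by successively attaching the cofibrations $\Gamma Y_n\otimes\partial\Delta^n\to\Gamma Y_n\otimes\Delta^n$, and $\Real\fat{Y_0}$ is built in the same way from $\Gamma Y_0$. By the gluing lemma and passage to the colimit, $\Real\fat{Y_0}\to\Real\fat Y$ is a weak equivalence. Since $Y_0$ is cofibrant, so is the composite
\[
\Real\fat{Y_0}\to\Real Y_0=(\Gamma Y_0)^0\to X .
\]
By two out of three $\Real\fat Y\to X$ is a weak equivalence. As $\fat Y\to Y$ is a cofibrant replacement, this morphism is the derived counit.

\emph{The localisation.} Let $Q$ be an accessible cofibrant replacement functor on $\Eff(\bA)$ and $R$ an accessible fibrant replacement functor on $\M$. Let $W$ be the class of $f$ such that $\Real Qf$ is a weak equivalence, and put $T=\Sing R\Real Q$. Since the derived counit is invertible, $f$ lies in $W$ just when $Tf$ is a weak equivalence. By the triangle equation, the derived unit $QY\to TY$ lies in $W$. Factor it accessibly as a cofibration $QY\to T'Y$ followed by a trivial fibration, and form the pushout
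\[
\xymatrix{QY\ar[r]\ar[d]&T'Y\ar[d]\\Y\ar[r]_{\eta_Y}&LY.}
\]
By left properness $T'Y\to LY$ is a weak equivalence. Hence $W$ is the class of $L$-equivalences and contains each $\eta_Y$, so that $(L,\eta)$ is an accessible homotopy idempotent functor. By Theorem~\ref{thm:idempotent} there is an accessible localisation $\N$ of $\Eff(\bA)$ with weak equivalences $W$. By Proposition~\ref{prop:relations} it has the form $\Eff(\bA)/\bJ$.

\emph{The Quillen equivalence.} Let $j$ be a trivial cofibration of $\N$ and $p$ a fibration of $\M$. Choose a cofibrant approximation $\tilde\jmath$ to $j$ in $\Eff(\bA)$ that is itself a cofibration. Then $\Real\tilde\jmath$ is a trivial cofibration, so $\Sing p$ lifts against $\tilde\jmath$. In a left proper model category, a fibration that lifts against such an approximation to a cofibration also lifts against the cofibration \cite[Proposition 13.2.1]{Hirschhorn}. Thus $\Real:\N\to\M$ is left Quillen. Its derived functor reflects isomorphisms by the definition of $W$, and the derived counit is invertible. It is therefore a Quillen equivalence.

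\emph{Properness and enrichment.} Pushouts along cofibrations are homotopy pushouts in $\Eff(\bA)$, and $\Real Q$ sends them to homotopy pushouts. So $\N$ is left proper. Next we claim that
\begin{equation}\label{eq:tensor}
f\in W\implies f\times K\in W\quad\text{for each finite simplicial set $K$.}
\end{equation}
The functor $-\times K$ preserves the weak equivalences of $\Eff(\bA)$, so we may assume that $f$ has cofibrant domain and codomain. The claim holds for $K=\Delta^n$, since the projections $Y\times\Delta^n\to Y$ are weak equivalences, and it follows in general by the gluing lemma in $\N$. By \eqref{eq:tensor} and two out of three, the pushout product of a trivial cofibration of $\N$ with $\partial\Delta^n\to\Delta^n$ lies in $W$. The rest of the pushout product axiom is inherited from $\Eff(\bA)$.
\end{proof}

\subsection{Making all objects cofibrant or fibrant}

The first part of the next proof uses Theorem~\ref{thm:smith} to \emph{enlarge} a class of cofibrations. The second follows the strategy of \cite{Nikolaus,Bourke}. The path objects of \cite{Bourke} are defined by a case distinction that need not be natural with respect to a category of generators. We obtain ours from the construction of simplicial functors used in \cite{RSS}.

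\begin{Corollary}\label{cor:replace}
Each accessible model category is connected by a zigzag of Quillen equivalences to
\begin{enumerate}
\item an accessible simplicial model category in which all objects are cofibrant;
\item an accessible model category in which all objects are fibrant.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $\N$ and $W$ be as in the preceding proof.

For (1), recall that the preimage of the left class of an accessible wfs, under a cocontinuous functor between locally presentable categories, is again such a class \cite{GKR}. Apply this to the functor $Y\mapsto(Y_n)_{n}$ and the (coproduct inclusion/split epimorphism) wfs. We find that the complemented morphisms form the left class of an accessible wfs. Its right class consists of trivial fibrations of $\N$, so that $W$ satisfies (S1) and (S2) with respect to it.

Let $(\lambda,E,\rho)$ be an accessible (trivial cofibration/fibration) factorisation for $\N$, and let $\Psi$ be the right adjoint of $\fat-$. Put $Pf=\Psi\rho f$, and let $\theta_f$ be the transpose of the composite square $\fat f\to f\to\rho f$. If $f\in W$ then $\rho f$ is a trivial fibration of $\N$. By Proposition~\ref{prop:effective}(2), $Pf$ then lifts against all complemented morphisms. If $\theta_f$ has a filler then so does $\fat f\to\rho f$. Both components of this square lie in $W$, so $\fat f$ lies in $W$ by two out of six, and hence so does $f$.

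Thus $(P,\theta)$ is a test. Theorem~\ref{thm:smith} gives an accessible model structure $\N^c$ with weak equivalences $W$ and with the complemented morphisms as cofibrations. All of its objects are cofibrant, and the identity $\N\to\N^c$ is a left Quillen equivalence. Complemented morphisms are closed under pushout product with monomorphisms of simplicial sets. The remainder of the pushout product axiom follows by two out of three, from \eqref{eq:tensor} and the fact that each $Y\times\Lambda^n_i\to Y\times\Delta^n$ is a weak equivalence. So $\N^c$ is simplicial.

For (2), associate to each endofunctor $\Phi$ of $\N^c$ the endofunctor $\widehat\Phi$ with
\[
(\widehat\Phi Y)_n=\Phi(Y^{\Delta^n})_n .
\]
An $n$-simplex of $\Hom(Y,Z)$ induces a morphism $Y^{\Delta^n}\to Z^{\Delta^n}$, compatibly with composition and with the simplicial operators. Hence $\widehat\Phi$ is a simplicial functor, and natural transformations $\Phi\to\Phi'$ induce simplicial ones. The morphisms $Y\to Y^{\Delta^n}$ induce a natural transformation $\Phi\to\widehat\Phi$. For the identity functor this has a simplicially natural retraction $\widehat 1\to1$, given by restriction along the diagonal of $\Delta^n$.

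Let $Y\to RY$ be an accessible fibrant replacement in $\N^c$, given by trivial cofibrations. Each $RY\to R(Y^{\Delta^n})$ is a weak equivalence between cofibrant and fibrant objects, and so a simplicial homotopy equivalence. In particular it is a weak equivalence of $\Eff(\bA)$, as is $Y\to Y^{\Delta^n}$. The diagonal of a levelwise weak equivalence of bisimplicial sets is a weak equivalence. It follows, on evaluating at connected presheaves, that $Y\to\widehat1Y$ and $RY\to\widehat RY$ lie in $W$. So the complemented morphism $\widehat1Y\to\widehat RY$ is a trivial cofibration. Let $\eta_Y:Y\to R'Y$ be its pushout along $\widehat1Y\to Y$.

Then $(R',\eta)$ is an accessible simplicial pointed endofunctor, and each $\eta_Y$ is a trivial cofibration that factors through $Y\to RY$. An $R'$-algebra $Y$ is therefore a retract of $RY$, and so fibrant. Since $(R',\eta)$ is simplicial, each power $Y^K$ of an algebra is an algebra, naturally in $K$. In particular the path object $Y\to Y^{\Delta^1}\to Y\times Y$ lifts to the locally presentable category of algebras.

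By the path object argument for accessible model categories \cite{HKRS,GKR}, the algebras therefore carry an accessible model structure whose weak equivalences and fibrations are created by the forgetful functor. All of its objects are fibrant. The unit of the adjunction is a weak equivalence by (A3) for $\N^c$. As the forgetful functor preserves and reflects weak equivalences, the adjunction is a Quillen equivalence.
\end{proof}

\appendix

\section{The effective model structure on simplicial presheaves}\label{app}

The results of \cite{GHSS} concern simplicial objects in any countably lextensive category. For presheaves, what we need can be read off from Quillen's small object argument for simplicial sets.

\begin{proof}[Proof of Proposition~\ref{prop:effective}]
Define weak equivalences and fibrations as in the statement, and cofibrations by the left lifting property against trivial fibrations. Each presheaf is a coproduct of connected ones, which gives (1).

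Let $P$ be connected. The functor $Y\mapsto Y(P)$ preserves limits, simplicial powers and coproducts. Pushouts along complemented morphisms and countable composites of complemented morphisms are computed in each degree by coproducts, so it preserves these too.

Apply either of Quillen's two factorisations to $f$ at each object of $\bA$. The result is a functorial factorisation that preserves filtered colimits. Its first step attaches the morphisms $P_k\times k$, where $k$ ranges over the horn or boundary inclusions and $P_k$ is the presheaf of squares from $k$ to $f$. The later steps repeat this construction, $\omega$ times in all. Hence the left part is complemented, and lifts against the fibrations or the trivial fibrations respectively.

Each $P_k$ is a finite limit of terms of the domain and codomain of $f$. So, for connected $P$, the functor $Y\mapsto Y(P)$ sends our factorisation of $f$ to Quillen's factorisation of $f(P)$. The right part is therefore a fibration or a trivial fibration respectively, and in the first case the left part is a weak equivalence. The retract argument now gives an accessible model structure.

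Each cofibration is a retract of a complemented morphism, and so is complemented. Properness, and the simplicial axiom in its form for powers, follow from the corresponding facts for simplicial sets on evaluating at connected presheaves.

If $X\to Y$ is complemented, with $Y_n=X_n+C_n$, then $\fat Y$ is obtained from $\fat X$ by successively attaching $C_n\times\partial\Delta^n\to C_n\times\Delta^n$. This proves (2). Finally, $\fat Y_m$ is the coproduct of the $Y_n$ over all surjections $[m]\to[n]$, so fat realisation commutes with evaluation at connected presheaves. Thus (3) follows from the standard fact that $\fat K\to K$ is a weak equivalence for each simplicial set $K$.
\end{proof}

\end{document}
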